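\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Contra}{Contra}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\octs}{\mathbb O}
\newcommand{\adeles}{\mathbb A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\LL}{\mathcal L}
\newcommand{\FS}{\mathcal L^{\mathrm{FS}}}
\newcommand{\ssim}{\mathrm{ss}}

\begin{document}

\title[Dichotomy for $G_2$ in positive characteristic]{Dichotomy and the local Langlands correspondence for $G_2$ in positive characteristic}
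\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dichotomy of Savin and Weissman matches the generic supercuspidal representations of $p$-adic $G_2$ with representations of $PGSp_6$ and $PGL_3$. We prove that the theta correspondences in $E_6$ and $E_7$ give this bijection over every local field of positive characteristic, including characteristics $2$ and $3$. Starting from the results of Gan--Savin and Takanashi in characteristic zero, we then prove the local Langlands correspondence for all irreducible representations of $G_2$ over such a field. It refines the parameterization of Genestier--Lafforgue, its packets have the predicted size, and it satisfies the formal degree conjecture. The proofs rest on bounds for the level of a representation which are uniform in the local field.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a nonarchimedean local field of residue characteristic $p$. For $k$ of characteristic zero, Savin and Weissman \cite{SW} restricted the minimal representations of $E_6$ and $E_7$ to dual pairs, and so attached to each generic supercuspidal irreducible representation (``irrep'') of $G_2$ an irrep of one of two classical groups. They proved that the resulting \textbf{dichotomy}
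$$\Delta \colon \Irr_g^\circ(G_2) \rightarrow \Irr_{g,Spin}^\circ(PGSp_6) \sqcup \frac{\Irr_g^\circ(PGL_3)}{\Contra}$$
is bijective for odd $p$. In this paper we prove that the same construction gives a bijection when $k$ has \textbf{positive characteristic}, with no condition on $p$. We go on to parameterize all irreps of $G_2$ over such a field. In particular, the Genestier--Lafforgue map is a bijection from generic supercuspidal irreps to cuspidal parameters.

In characteristic zero much has been done since \cite{SW}. Harris, Khare and Thorne \cite{HKT} parameterized the generic supercuspidal irreps. Gan and Savin proved Howe duality, settled the case $p=2$, and extended the dichotomy to all irreps \cite{GSa}. They then constructed the local Langlands correspondence \cite{GSb}. Takanashi \cite{Tak1}, \cite{Tak2} completed its packets for $p=3$, and proved the endoscopic character identities and the formal degree conjecture. In positive characteristic there is the semisimple parameterization of Genestier and Lafforgue \cite{GL}. For $p \geq 5$ there is also an explicit correspondence of Aubert and Xu \cite{AX}, whose construction does not depend on the characteristic of $k$. We know of no earlier proof of the theta dichotomy in any positive characteristic, and of no earlier correspondence for $G_2$ in characteristic $2$ or $3$.

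The first section states our results. The second recalls the method of close fields, due to Deligne \cite{Del} and Kazhdan \cite{Kaz}, which was used for $GSp_4$ by Ganapathy \cite{Gan} and for classical groups by Ganapathy and Varma \cite{GV}, in both cases with restrictions on $p$. The method compares irreps of bounded level over $k$ and over a sequence of $p$-adic fields approaching $k$. The existence theorems in characteristic zero give no bound on the level. So a theta lift, or a member of a packet, might have no limit as the field varies, and our main task is to rule this out.

The third section constructs $\Delta$, by detecting theta lifts on vectors of bounded level in the minimal representation. The fourth proves that $\Delta$ is bijective, using a similar bound for Shalika functionals.

The fifth section treats all irreps. We show that a square-integrable irrep of $G_2$ has level at most twice its formal degree. We identify the parameters of generic supercuspidal irreps by a global theta lift over $\FF_q(t)$. The other supercuspidal irreps are reached by congruences modulo $\ell$, using theorems of Hansen \cite{Han} and Li-Huerta \cite{LH2}.

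The dichotomy, Theorem \ref{ThmA}, is unconditional. The parameterization, Theorem \ref{ThmB}, quotes \cite{GSb} and the preprints \cite{Tak1}, \cite{Tak2}. These works use the stable twisted trace formula, and Theorem \ref{ThmB} inherits their standing hypothesis, the twisted weighted fundamental lemma. The introduction of \cite{Tak2} describes the status of that lemma. We do not treat theta lifts of nongeneric irreps, or character identities, in positive characteristic. The packets we construct are canonical, but we do not claim that the labelling inside a packet is.

\subsection*{Conventions}

From now on $k = \FF_q((t))$, with ring of integers $\oo$ and characteristic $p$. The letter $F$ denotes a $p$-adic field, with uniformizer $\varpi$. Additive characters $\psi$ are trivial on the integers and on no larger ideal.

Reductive groups are split and defined over $\ZZ$, and we use one letter for a group and for its points over the field at hand. We write $K_0$ for the group of integral points and $K_m$ for its $m$-th principal congruence subgroup. An irrep has \textbf{level at most $m$} if it has a nonzero $K_m$-fixed vector. Haar measures give $K_0$ volume one, and $d(\tau)$ is the formal degree of $\tau$. Representations are smooth and complex, and $\tilde\pi$ is the contragredient of $\pi$. Jacquet modules are unnormalized and parabolic induction is normalized. We write $\Irr_g^\circ$ for the set of classes of generic supercuspidal irreps.

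\section{Dichotomy and parameters}

\subsection{The dichotomy}

Put $H_6 = PGL_3$ and $H_7 = PGSp_6$. For $n = 6,7$ we use the dual pair $G_2 \times H_n \rightarrow E_n$, with $E_n$ adjoint, in its standard model over $\ZZ$, built from the Zorn algebra $\octs$ of split octonions. Let $\Pi_n$ be the spherical irrep of $E_n$ whose Satake parameter is the image of $\diag(q^{1/2}, q^{-1/2})$ under the subregular $SL_2$ of the dual group. Over a $p$-adic field this is the minimal representation \cite{GS05}. For supercuspidal irreps $\tau$ of $G_2$ and $\pi$ of $H_n$, put
$$\Theta_n(\tau) = \Hom_{G_2}(\tau, \Pi_n), \qquad \Theta_n'(\pi) = \Hom_{H_n}(\pi, \Pi_n).$$
Let $\Irr_{g,Spin}^\circ(PGSp_6)$ consist of those $\sigma \in \Irr_g^\circ(PGSp_6)$ whose Langlands--Shahidi L-function $L(\sigma, Spin, s)$ has a pole at $s=0$. Over $k$ this L-function is defined in \cite{Lom}.

\begin{thm}\label{ThmA}
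Let $\tau \in \Irr_g^\circ(G_2)$. Then $\Theta_7(\tau)$ is a generic irrep of $PGSp_6$, and exactly one of the following holds.
\begin{enumerate}
\item $\Theta_6(\tau) = 0$, and $\sigma = \Theta_7(\tau)$ lies in $\Irr_{g,Spin}^\circ(PGSp_6)$.
\item There is a supercuspidal irrep $\rho$ of $PGL_3$ such that $\Theta_6(\tau) \cong \rho \oplus \tilde\rho$ if $\rho \not\cong \tilde\rho$, and $\Theta_6(\tau) \cong \rho$ if $\rho \cong \tilde\rho$.
\end{enumerate}
Put $\Delta(\tau) = \sigma$ in the first case and $\Delta(\tau) = \{\rho, \tilde\rho\}$ in the second. Then, for every $p$,
$$\Delta \colon \Irr_g^\circ(G_2) \rightarrow \Irr_{g,Spin}^\circ(PGSp_6) \sqcup \frac{\Irr_g^\circ(PGL_3)}{\Contra}$$
is a bijection.
\end{thm}

\subsection{The local Langlands correspondence}

Let $\Phi(G_2)$ be the set of conjugacy classes of L-parameters $\phi \colon W_k \times SL_2(\CC) \rightarrow G_2(\CC)$. Let $A_\phi$ be the component group of the centralizer of $\phi$, and put
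$$\phi^{\ssim}(w) = \phi\bigl(w, \diag(|w|^{1/2}, |w|^{-1/2})\bigr).$$
We call $\phi$ \textbf{tempered} if $\phi(W_k)$ is bounded, \textbf{discrete} if its centralizer is finite, and \textbf{cuspidal} if it is discrete and trivial on $SL_2(\CC)$. The class of $\phi$ is determined by the $7$-dimensional representation $\std \circ \phi$; see \cite{Gri} and \cite[Lemma 2.4]{GSb}. Hence a tempered $\phi$ is determined by $\phi^{\ssim}$, as it is for $GL_7$.

For an irrep $\pi$ of a reductive group over $k$ or $F$, let $\FS(\pi)$ be its semisimple Fargues--Scholze parameter \cite{FS}. It is compatible with parabolic induction and with the known correspondence for $GL_r$. It is made complex by an isomorphism $\iota \colon \overline{\QQ}_\ell \cong \CC$, and it depends on neither $\ell \neq p$ nor $\iota$ \cite{Sch}. Over $k$ it equals the Genestier--Lafforgue parameter \cite{LH1}.

\begin{thm}\label{ThmB}
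There is a unique map $\LL \colon \Irr(G_2) \rightarrow \Phi(G_2)$ with the following two properties.
\begin{enumerate}
\item $\LL(\tau)^{\ssim} = \FS(\tau)$ for all $\tau$.
\item If $\tau$ is tempered, so is $\LL(\tau)$. If $\tau$ is the Langlands quotient attached to an irrep $\pi$ of a proper Levi subgroup, then $\LL(\tau)$ is the parameter of $\pi$.
\end{enumerate}
For every $p$, this map also satisfies:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\tau$ is square-integrable if and only if $\LL(\tau)$ is discrete.
\item For every $\phi$ there is a bijection $\eta \mapsto \tau_\eta$ from $\Irr(A_\phi)$ onto the packet $\LL^{-1}(\phi)$. If $\phi$ is tempered, then $\tau_\eta$ is generic exactly when $\eta$ is trivial. If $\phi$ is discrete, then
\begin{equation}\label{HII}
d(\tau_\eta) = \frac{|G_2(\FF_q)|}{q^{14}} \cdot \frac{\dim \eta}{|A_\phi|} \cdot |\gamma(0, \Ad \circ \phi, \psi)|.
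\end{equation}
\item A generic irrep $\tau$ is supercuspidal if and only if $\LL(\tau)$ is cuspidal.
\end{enumerate}
\end{thm}

In particular $\LL$ is surjective with finite fibres. By (1), (4) and (5), the Genestier--Lafforgue map is a bijection from $\Irr_g^\circ(G_2)$ onto the set of classes of cuspidal parameters.

\section{Close fields}

\subsection{Limits}

Let $k_e$ be obtained from the unramified extension of $\QQ_p$ with residue field $\FF_q$ by adjoining $\varpi_e = p^{1/e}$. For $x = \sum a_i t^i \in k$, put $x^{(e)} = \sum [a_i] \varpi_e^i$, with Teichm\"uller coefficients. This induces a ring isomorphism $\oo/t^e \cong \oo_e/\varpi_e^e$. Following the point of view of \cite{LH2}, we write $x_e \rightarrow x$ if $x_e \in k_e$ and the valuation of $x_e - x^{(e)}$ tends to infinity.

Limits respect sums and products. So they make sense for points of affine schemes of finite type over $\ZZ$, and they are preserved by morphisms. Every $k$-point of a split reductive group is a limit, by the Cartan decomposition and smoothness. In the phrase ``for large $e$'', the threshold may depend on all objects already fixed.

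We choose characters $\psi_e$ such that $\psi_e(x_e) = \psi(x)$ for large $e$ whenever $x_e \rightarrow x$. If $V$ is a free $\ZZ$-module of finite rank, any $\varphi \in C_c^\infty(V(k))$ is a function on some $t^{-r}V(\oo)/t^r V(\oo)$. It therefore defines $\varphi_e \in C_c^\infty(V(k_e))$ for large $e$.

Deligne \cite{Del} identifies the quotients of $W_k$ and $W_{k_e}$ by their $e$-th upper ramification subgroups. So a parameter $\phi$ over $k$ has a \textbf{transfer} $\phi_e$ for large $e$, with the same image and the same $\gamma$-factors.

Let $A$ be a reductive group and $m \geq 1$. For large $e$, Kazhdan \cite{Kaz} gives an isomorphism $f \mapsto f_e$ between the Hecke algebras of $K_m$-bi-invariant functions on $A(k)$ and on $A(k_e)$. If $g_e \rightarrow g$, it matches $K_m g K_m$ with $K_m g_e K_m$ for large $e$, and these two cosets have the same volume. It gives a bijection $\pi \mapsto \pi_e$ between the irreps of level at most $m$. Thus every irrep $\pi$ of $A(k)$, and likewise every representation of finite length, has a transfer $\pi_e$ for large $e$. Transfer commutes with the contragredient.

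Let $\pi$ be an irrep. Fix the module isomorphism $\pi^{K_m} \cong \pi_e^{K_m}$ for one $m$ with $\pi^{K_m} \neq 0$. By Schur's lemma it extends uniquely to each higher level, once $e$ is large. So each $v \in \pi$ has a transfer $v_e \in \pi_e$ for large $e$. On any finite-dimensional subspace, $v \mapsto v_e$ is linear and injective for large $e$.

\begin{lem}\label{Finite}
Let $v \in \pi$.
\begin{enumerate}
\item If $g_e \rightarrow g$, then $(\pi(g)v)_e = \pi_e(g_e) v_e$ for large $e$.
\item If $B \rightarrow A$ is a homomorphism of reductive groups over $\ZZ$ and $f \in C_c^\infty(B(k))$, then $(\pi(f)v)_e = \pi_e(f_e) v_e$ for large $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K_r$ fix $v$. For large $e$, the elements $g$ and $g_e$ lie in Cartan cells with the same label. So one $m \geq r$ satisfies both $g^{-1}K_m g \subset K_r$ and $g_e^{-1} K_m g_e \subset K_r$. Then $\pi(g)v$ and $\pi_e(g_e)v_e$ are the averages of $v$ and $v_e$ over $K_m g K_m$ and $K_m g_e K_m$. This proves (1).

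For (2), choose $m \geq r$ with $f$ bi-invariant under $K_m$, and write $f = \sum c_j 1_{g_j K_m}$ with distinct cosets. Choose $g_{j,e} \rightarrow g_j$. For large $e$ the cosets $g_{j,e}K_m$ are distinct, so comparing volumes gives $f_e = \sum c_j 1_{g_{j,e}K_m}$. Now apply (1).
\end{proof}

\subsection{Properties of the transfer}

We need the Langlands--Shahidi factors $\gamma(s, \sigma, Spin, \psi)$ and $\gamma(s, \sigma \times \rho, \psi)$, for generic irreps $\sigma$ of $PGSp_6$ and $\rho$ of $GL_r$. They come from the Levi subgroups $GSp_6 \subset F_4$ and $GL_r \times GSp_6 \subset GSp_{2r+6}$.

\begin{lem}\label{Props}
The following hold for large $e$.
\begin{enumerate}
\item Let $U$ be the unipotent radical of a standard parabolic subgroup. Then $(\pi_U)_e \cong (\pi_e)_U$. A given $v \in \pi$ has image zero in $\pi_U$ if and only if $v_e$ has image zero in $(\pi_e)_U$.
\item Transfer commutes with parabolic induction. It preserves supercuspidal support, temperedness, Langlands data, Satake parameters, genericity and nongenericity.
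\item Let $A$ be semisimple and fix $m$. Transfer is a bijection between the finite sets of square-integrable irreps of level at most $m$. It preserves formal degrees, and matches the supercuspidal irreps on the two sides.
\item Transfer preserves $\gamma(s, \sigma, Spin, \psi)$ and $\gamma(s, \sigma \times \rho, \psi)$, and commutes with the local Langlands correspondence for $GL_r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the Levi subgroup, and let $z$ be a central element of $L$ which strictly contracts $U$. By \cite[\S 4]{Cas}, the map $\pi^{K_m} \rightarrow \pi_U^{K_m \cap L}$ is onto, and its kernel is the generalized kernel of the operator $K_m z K_m$. The Hecke algebra of $L$ acts on the quotient through the inverse of this operator and the operators $K_m l K_m$, with $l \in L$ contracting $U$. All of these transfer, which gives (1).

Induction and genericity are treated in \cite[\S 4]{Gan}. The Satake isomorphism depends only on $q$. The rest of (2) follows from (1), Frobenius reciprocity and Casselman's criterion.

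Kazhdan's isomorphism matches $K_m$-bi-invariant matrix coefficients and volumes of double cosets. This gives (3), as in \cite{Gan} and \cite{Kri}; the finiteness is Harish-Chandra's \cite[VIII.1]{Wal}.

Each $\gamma$-factor in (4) is a quotient of two local coefficients of split groups, and these are preserved by \cite[\S 5]{Gan}. The last assertion is \cite[\S 7]{Gan}.
\end{proof}

By (2), the transfer of $\Pi_n$ is the minimal representation $\Pi_{n,e}$ of $E_n(k_e)$. By (4), a generic supercuspidal $\sigma$ lies in $\Irr^\circ_{g,Spin}$ if and only if $\sigma_e$ does, since the pole of its L-function at $s=0$ is a zero of its $\gamma$-factor.

\section{Theta correspondence}

\subsection{Results in characteristic zero}

Let $U_7$ be the abelian unipotent radical of the \textbf{Siegel parabolic} of $E_7$. Its Levi subgroup has adjoint group $E_6$. The intersection $U_3 = U_7 \cap PGSp_6$ is the Siegel unipotent radical of $PGSp_6$, with Levi subgroup $GL_3$. The group $G_2 \times GL_3$ maps onto the dual pair in $E_6$. Let $N_2$ be a maximal unipotent subgroup of $G_2$, with a generic character $\psi_2$.

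\begin{thm}[Savin--Weissman, Gan--Savin, Magaard--Savin]\label{Char0}
Theorem \ref{ThmA} holds over every $p$-adic field $F$. Moreover, over $F$:
\begin{enumerate}
\item $(\Pi_7)_{U_7} \cong (\Pi_6 \otimes |\det|) \oplus |\det|^2$. For $\tau \in \Irr_g^\circ(G_2)$, the natural map $\Theta_7(\tau)_{U_3} \rightarrow \Theta_6(\tau) \otimes |\det|$ is an isomorphism.
\item Let $\pi \in \Irr_g^\circ(H_n)$. Then $\Theta_n'(\pi)_{N_2, \psi_2}$ has dimension one if $\pi$ lies in the image of $\Delta$, and dimension zero otherwise.
\item An irrep $\sigma \in \Irr_g^\circ(PGSp_6)$ lies in $\Irr^\circ_{g,Spin}$ if and only if it has a nonzero Shalika functional.
\end{enumerate}
\end{thm}

The first sentence is \cite{SW}, completed by \cite[\S 1]{GSa}. Part (1) is \cite[Theorem 5.3]{MS}, as used in \cite[\S 3.4]{SW}. Part (2) is in \cite[\S 4]{SW} and \cite[Proposition 17]{GS04}, and part (3) is in \cite[\S 5]{SW}. We recall Shalika functionals in the next section.

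\subsection{Vectors of bounded level}

Let $P = MN$ be the Siegel parabolic of $E_7$, or the Heisenberg parabolic of $E_6$ or $E_7$. Put $Z = [N,N]$, and let $V$ be the dual of $N/Z$, with its Chevalley lattice. An element $\omega \in V$ defines a character $\chi_\omega = \psi(\langle \omega, \cdot \rangle)$ of $N$. Let $\Omega \subset V \setminus \{0\}$ be the $M$-orbit of a highest weight vector. Over a $p$-adic field, with $\Pi = \Pi_n$, there is an exact sequence of $P$-modules
\begin{equation}\label{Model}
0 \rightarrow C_c^\infty(\Omega) \rightarrow \Pi_Z \rightarrow \Pi_N \rightarrow 0.
\end{equation}
Here $u \in N$ acts on $C_c^\infty(\Omega)$ through the function $\omega \mapsto \chi_\omega(u)$, and $M$ acts by translations, twisted by the absolute value of a rational character to some real power. This is \cite[Theorems 1.1, 6.1]{MS}; see \cite{GS05} for arbitrary $p$.

\begin{lem}\label{Test}
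Let $\varphi \in C_c^\infty(V(k) \setminus \{0\})$. There is an $m$ such that, for all large $e$, the restriction of $\varphi_e$ to $\Omega(k_e)$ is the image in \eqref{Model} of a $K_m$-fixed vector of $\Pi_e$.
\end{lem}
\begin{proof}
We work over $F = k_e$ and drop the index $e$. Let $\gamma$ be the simple root defining $P$. Let $z \in M$ be the value at $\varpi$ of the corresponding fundamental coweight, so that $z$ acts on $N/Z$ by $\varpi$. Translation by $z^a$ changes the level of a vector by an amount depending only on $a$. By linearity and such translations, it suffices to treat the characteristic function of $\omega + \varpi^r V(\oo_F)$, with $\omega$ a primitive vector and $r \geq 1$, and to bound the level in terms of $r$.

By \eqref{Model}, evaluation at a point $\omega' \in \Omega$ extends uniquely to an $(N, \chi_{\omega'})$-equivariant functional on $\Pi$. So every vector of $\Pi$ defines a function on $\Omega$. Let $f_0$ be the function of the spherical vector $v_0$. It is nonzero, because the $P$-translates of $v_0$ span $\Pi$. It vanishes off $V(\oo_F)$. It depends only on the valuation of $\omega'$, because $M(\oo_F)$ is transitive on the primitive vectors of $\Omega$, by the Iwasawa decomposition.

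We claim that $f_0$ is nonzero on primitive vectors. Suppose it is not. Then the image of $v_0$ in $\Pi_Z$ is fixed by the root subgroup $U_\gamma(\varpi^{-1}\oo_F)$. Let $U' \supset Z$ be generated by the positive root subgroups other than $U_\gamma$. The image of $v_0$ in $\Pi_{U'}$ is fixed by $U_\gamma(\varpi^{-1}\oo_F)$ and $U_{-\gamma}(\oo_F)$. These generate the whole $SL_2(F)$ attached to $\gamma$, so that image is fixed by $U_\gamma(F)$. Now let $\omega' \in \Omega$ have weight $-\gamma$. Evaluation at $\omega'$ factors through $\Pi_{U'}$ and transforms by a nontrivial character of $U_\gamma(F)$. Hence $f_0(\omega') = 0$. Such $\omega'$ have every valuation, so $f_0 = 0$, a contradiction.

Finally, put
$$v = \int_{z^{-r} N(\oo_F) z^{r}} \chi_\omega(u)^{-1} \, \Pi(u) v_0 \, du.$$
The character $\chi_\omega$ is nontrivial on the domain, so $v$ has image zero in $\Pi_N$. Its image in $C_c^\infty(\Omega)$ is a nonzero multiple of the restriction of $f_0$ to $\omega + \varpi^r V(\oo_F)$, and $f_0$ is a nonzero constant there. The domain lies in $z^{-r} K_0 z^r$, so $v$ is fixed by $K_m$ for an $m$ depending only on $r$.
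\end{proof}

We will use two standard facts. First, let $\pi$ be a supercuspidal irrep of a semisimple group $A$, let $w \in \pi$ be a unit vector, and put $f_\pi(g) = d(\pi) \overline{\langle \pi(g)w, w \rangle}$. This is an idempotent in $C_c^\infty(A)$, and $f_\pi X \cong \Hom_A(\pi, X)$ for every representation $X$. Its transfer is such an idempotent for $\pi_e$.

Second, let $A$ act linearly on $V$ and let $\omega \neq 0$. The orbit $A\omega$ is locally closed and homeomorphic to $A/A_\omega$, in any characteristic \cite[1.6, 6.15]{BZ}. So every element of $C_c^\infty(A/A_\omega)$ is the restriction of a function $\varphi \in C_c^\infty(V \setminus \{0\})$.

\subsection{Transfer of theta lifts}

\begin{lem}\label{Nonzero}
If $\tau \in \Irr_g^\circ(G_2)$, then $\Theta_7(\tau) \neq 0$.
\end{lem}
\begin{proof}
Take $P$ to be the Siegel parabolic. Then $V$ is the space of Hermitian $3 \times 3$ matrices over $\octs$, the group $G_2$ acts on the entries, and $\Omega$ is the set of matrices of rank one. Let $\alpha$ and $\beta$ be the short and long simple roots of $G_2$. Let $x, y \in \octs(\ZZ)$ be primitive vectors of weights $\alpha + \beta$ and $\alpha$. Their product $xy$ is a primitive vector of the highest weight $2\alpha + \beta$. Let $\omega \in \Omega(\ZZ)$ be the matrix with first row $(1, x, y)$.

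Suppose that $g \in G_2(k)$ fixes $\omega$. Then $g$ fixes $x$, $y$ and $xy$. It preserves the flag $\langle xy \rangle \subset \langle xy, x \rangle$, so it lies in the Borel subgroup. Its torus component is killed by $\alpha + \beta$ and by $\alpha$, so $g \in N_2$. Up to sign, the coordinates of $g$ at $\alpha$ and $\beta$ are the coefficient of $xy$ in $gx$ and the coefficient of $x$ in $gy$. Both vanish. Thus the stabilizer of $\omega$ lies in the kernel of $\psi_2$.

As $\tilde\tau$ is generic, it has a nonzero functional invariant under this unimodular stabilizer. So $\tau$ is a quotient of $C_c^\infty(G_2\,\omega)$. Hence there are $\varphi \in C_c^\infty(V(k) \setminus \{0\})$ and $g \in G_2(k)$ with $(f_\tau * \varphi)(g\omega) \neq 0$.

This value is a finite sum. If $g_e \rightarrow g$, it equals $(f_{\tau,e} * \varphi_e)(g_e \omega)$ for large $e$. By Lemma \ref{Test}, there is an $m$ such that $f_{\tau,e}$ is nonzero on $\Pi_{7,e}^{K_m}$ for all large $e$. Apply Lemma \ref{Finite} to a basis of the finite-dimensional space $\Pi_7^{K_m}$. It shows that $f_\tau$ is nonzero on this space.
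\end{proof}

\begin{prop}\label{Transfer}
Let $\tau \in \Irr_g^\circ(G_2)$. Then $\Theta_7(\tau)$ is irreducible, $\Theta_6(\tau)$ has finite length, and $\Theta_n(\tau)_e \cong \Theta_n(\tau_e)$ for $n = 6,7$ and large $e$.
\end{prop}
\begin{proof}
Identify $\Theta_7(\tau)$ with $f_\tau \Pi_7$. Let $K_m \subset PGSp_6$ be such that $\Theta_7(\tau)^{K_m} \neq 0$. By Lemma \ref{Finite}, the map $v \mapsto v_e$ embeds any finite-dimensional subspace of $\Theta_7(\tau)^{K_m}$ in $\Theta_7(\tau_e)^{K_m}$ for large $e$.

The latter space is a simple module over a Hecke algebra which does not depend on $e$. This algebra is finitely generated and its simple modules have bounded dimension \cite{Ber}. So $\Theta_7(\tau)^{K_m}$ is finite-dimensional. Applying Lemma \ref{Finite} to generators of the algebra, we see that the embedding is a module homomorphism for large $e$. It is therefore an isomorphism. Since $m$ is arbitrary and $\Theta_7(\tau) \neq 0$, this proves the assertions for $n=7$.

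By Lemma \ref{Props}(1), the description of $(\Pi_7)_{U_7}$ in Theorem \ref{Char0}(1) holds over $k$. Applying $f_\tau$ gives a surjection
$$\Theta_7(\tau)_{U_3} \rightarrow \Theta_6(\tau) \otimes |\det|.$$
Suppose that $v \in \Theta_7(\tau)$ has image zero in $(\Pi_7)_{U_7}$. By Lemma \ref{Props}(1) the same holds for $v_e$, for large $e$. By Theorem \ref{Char0}(1), $v_e$ has image zero in $\Theta_7(\tau_e)_{U_3}$. By Lemma \ref{Props}(1) again, $v$ has image zero in $\Theta_7(\tau)_{U_3}$. So the surjection is an isomorphism, and the case $n=6$ follows from the transfer of Jacquet modules.
\end{proof}

\begin{cor}\label{Inj}
The alternatives of Theorem \ref{ThmA} hold over $k$. For each $\tau$ we have $\Delta(\tau)_e = \Delta(\tau_e)$ for large $e$, and $\Delta$ is injective.
\end{cor}
\begin{proof}
Combine Proposition \ref{Transfer}, Lemma \ref{Props} and Theorem \ref{Char0}. If $\Delta(\tau) = \Delta(\tau')$, then $\tau_e \cong \tau_e'$ for large $e$, and so $\tau \cong \tau'$.
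\end{proof}

\section{Shalika functionals}

\subsection{The Shalika subgroup}

As in \cite[\S 4.1]{SW}, define $GSp_6$ by the block antidiagonal form with three blocks $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$. Let $LU$ be the parabolic subgroup of block upper triangular matrices. We write $(g,h)$ for the element $\diag(g, h, \det(g^{-1}h)g)$ of $L \cong GL_2 \times GL_2$. An element $u \in U$ has superdiagonal blocks $X$ and $-X^{\mathrm{adj}}$, where $X^{\mathrm{adj}} = \Tr(X) - X$. The \textbf{Shalika subgroup} is $S = \{(g,g)\} \ltimes U$. It has the homomorphism $c((g,g)u) = \Tr(X)$ and the character $\psi_S = \psi \circ c$. A \textbf{Shalika functional} on $\sigma$ is an element of $\Hom_S(\sigma, \psi_S)$. We also write $S$ for its image in $H_7$.

For $n=6$, let $S \subset PGL_3$ be the upper unitriangular group, with $c(u) = u_{12} - u_{23}$ and $\psi_S = \psi \circ c$. Every supercuspidal irrep of $PGL_3$ has a nonzero $(S, \psi_S)$-equivariant functional, since it is generic. In both cases $S$ is unimodular, and $\psi_S$ is conjugate to its inverse by a diagonal matrix.

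The next proof is a form of the wavefront argument used for symmetric spaces, for instance in \cite{KT}.

\begin{lem}\label{ShBound}
Let $\sigma$ be an irrep of $PGSp_6(F)$ of level at most $m$, with $m \geq 1$. A nonzero Shalika functional $\lambda$ on $\sigma$ is nonzero on $\sigma^{K_{3m}}$.
\end{lem}
\begin{proof}
We work in $GSp_6$. By the Iwasawa decomposition and the Cartan decomposition of $GL_2$, this group is the union of the sets $S a K_0$, where
$$a = \diag(\varpi^{i+j}, \varpi^{j}, 1, 1, \varpi^{-j}, \varpi^{-i-j}), \qquad i \geq 0, \ j \in \ZZ.$$
The translates of $\sigma^{K_m}$ span $\sigma$. So $\lambda(\sigma(a)v) \neq 0$ for some such $a$ and some $v \in \sigma^{K_m}$. Then $\psi_S$ is trivial on $a(U \cap K_m)a^{-1}$, which forces $j \geq -m$. The roots in $U$ therefore have valuation at least $-2m$ at $a$. If $U^-$ is the opposite radical, it follows that $a^{-1}(U^- \cap K_{3m})a \subset K_m$.

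By the Iwahori factorization, any $y \in K_{3m}$ is a product $u \cdot (g,g) \cdot (1,h) \cdot u^-$, with $u \in U$, $u^- \in U^-$, and all four factors in $K_{3m}$. The first two factors fix $\lambda$, and the last two fix $\sigma(a)v$, since $(1,h)$ commutes with $a$. Thus $\lambda(\sigma(ya)v) = \lambda(\sigma(a)v)$. Averaging over $y$ gives a $K_{3m}$-fixed vector on which $\lambda$ is nonzero.
\end{proof}

\begin{cor}\label{ShLimit}
Every $\sigma \in \Irr_{g,Spin}^\circ(PGSp_6)$ over $k$ has a nonzero Shalika functional.
\end{cor}
\begin{proof}
Let $\sigma$ have level at most $m$, and suppose it has no such functional. Then each vector in a basis of $\sigma^{K_{3m}}$ is a finite sum of vectors $\sigma(h)v - \psi_S(h)v$, with $h \in S$. Each $h \in S(k)$ is a limit of elements of $S(k_e)$, so these identities transfer by Lemma \ref{Finite}. For large $e$, every Shalika functional on $\sigma_e$ then vanishes on $\sigma_e^{K_{3m}}$, and is zero by Lemma \ref{ShBound}. But $\sigma_e \in \Irr^\circ_{g,Spin}$, so this contradicts Theorem \ref{Char0}(3).
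\end{proof}

\subsection{Lifting back to $G_2$}

Now let $P$ be the Heisenberg parabolic of $E_n$. It contains $N_2$, its Levi subgroup contains $H_n$, and $Z$ is the highest root subgroup of $G_2$. Over any of our fields,
$$V = k \oplus J \oplus J \oplus k,$$
with $k$ replaced by that field. For $n=6$, $J$ is the space of $3 \times 3$ matrices. For $n=7$, it is the space of endomorphisms $x$ of the symplectic $6$-space for which $\langle x \,\cdot, \cdot \rangle$ is alternating. The group $H_n$ acts by conjugation on both copies of $J$, and trivially on the other two summands.

Let $x_0 \in J$ have $1$'s on the superdiagonal if $n=6$, and identity blocks on the block superdiagonal if $n=7$, with zeros elsewhere. The points
$$\omega_b = (1, \, x_0 + b x_0^2, \, x_0^2, \, 0), \qquad b \in k,$$
form an affine line in $\Omega$. If $h \in H_n$ carries $\omega_0$ into this line, then $h$ preserves the kernels of $x_0$ and $x_0^2$ and has equal diagonal blocks, so $h \in S$. Conversely, multiplying matrices gives $h \omega_b = \omega_{b + c(h)}$ for $h \in S$. In particular the stabilizer of $\omega_0$ is the kernel of the surjection $c \colon S \rightarrow k$. Put
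$$\Lambda(\varphi) = \int_k \varphi(\omega_b) \psi(b) \, db.$$

Over a $p$-adic field, $\Lambda$ is a Whittaker functional for $G_2$ on the submodule $C_c^\infty(\Omega)$ of \eqref{Model}. Indeed, all the $\chi_{\omega_b}$ restrict to one character of $N \cap G_2$, supported on the long simple root, and the short simple root subgroup acts on the line by translations. This is the computation behind \cite[\S 4.4]{SW} and \cite[Proposition 17]{GS04}. We take $\psi_2$ to be the resulting generic character.

\begin{prop}\label{Back}
Let $\pi$ be a supercuspidal irrep of $H_n(k)$ with $\Hom_S(\pi, \psi_S) \neq 0$. There is an $m$ such that, for all large $e$, some $K_m$-fixed vector of $\Theta_n'(\pi_e)$ has nonzero image in $\Theta_n'(\pi_e)_{N_2, \psi_2}$.
\end{prop}
\begin{proof}
The map sending $\varphi$ to the function $h \mapsto \Lambda(h\varphi)$ carries $C_c^\infty(H_n \omega_0)$ onto $\cInd_S^{H_n} \psi_S$. As $\pi$ is unitary, $\tilde\pi$ has a nonzero $(S, \psi_S^{-1})$-equivariant functional. So $\pi$ is a quotient of $\cInd_S^{H_n} \psi_S$. Hence there are $h \in H_n(k)$ and $\varphi \in C_c^\infty(V(k) \setminus \{0\})$ with $\Lambda(h(f_\pi * \varphi)) \neq 0$. This integral is a finite sum, so it has the same value over $k_e$ for large $e$, with $h_e \rightarrow h$.

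By Lemma \ref{Test}, $\varphi_e$ is the image of a vector $v \in \Pi_{n,e}$ fixed by $K_m$, with $m$ independent of $e$. The vector $f_{\pi,e}v$ lies in $\Theta_n'(\pi_e)$. It is fixed by the subgroup $K_m$ of $G_2$, since $G_2$ commutes with $H_n$. Its translate by $h_e$ has nonzero image in $C_c^\infty(\Omega)_{N_2, \psi_2}$. By exactness, this space embeds in $(\Pi_{n,e})_{N_2, \psi_2}$. So $f_{\pi,e} v$ has nonzero image there too.
\end{proof}

\subsection{Bijectivity of dichotomy}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Corollary \ref{Inj}, only surjectivity remains. Let $\pi$ be an irrep of $PGSp_6$ or $PGL_3$ representing an element of the target. Proposition \ref{Back} applies to $\pi$, by Corollary \ref{ShLimit} if $n=7$ and by genericity if $n=6$.

For large $e$, Theorem \ref{Char0} gives $\tau^{(e)} \in \Irr_g^\circ(G_2(k_e))$ with $\Delta(\tau^{(e)})$ the class of $\pi_e$. Being supercuspidal, $\tau^{(e)}$ is a direct summand of $\Theta_n'(\pi_e)$. By Theorem \ref{Char0}(2), a complement has no Whittaker functionals. Proposition \ref{Back} therefore shows that $\tau^{(e)}$ has level at most $m$, with $m$ independent of $e$.

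By Lemma \ref{Props}(3), there is one supercuspidal irrep $\tau$ of $G_2(k)$ with $\tau_e = \tau^{(e)}$ for infinitely many $e$. It is generic by Lemma \ref{Props}(2). By Corollary \ref{Inj}, $\Delta(\tau)$ is the class of $\pi$.
\end{proof}

We also obtain the characterization of the image by Shalika functionals.

\begin{cor}
Let $\sigma \in \Irr_g^\circ(PGSp_6)$ over $k$. Then $L(\sigma, Spin, s)$ has a pole at $s=0$ if and only if $\sigma$ has a nonzero Shalika functional.
\end{cor}
\begin{proof}
One direction is Corollary \ref{ShLimit}. For the other, Proposition \ref{Back} and Theorem \ref{Char0}(2) show that $\sigma_e \in \Irr^\circ_{g,Spin}$ for large $e$. Hence $\sigma \in \Irr^\circ_{g,Spin}$.
\end{proof}

\section{Formal degrees and L-packets}

\subsection{Results in characteristic zero}

Let $r_7$ be the $7$-dimensional representation of $Spin_7(\CC)$. Let $r_6$ be the sum of the standard representation of $SL_3(\CC)$, its dual, and the trivial representation. For an irrep $\pi$ of $H_n(F)$, define a $7$-dimensional representation $R(\pi)$ of $W_F \times SL_2(\CC)$ as follows. If $n=6$, it is $r_6$ composed with the parameter of $\pi$. If $n=7$, it is Arthur's parameter \cite{Art13} for the restriction of $\pi$ to $Sp_6$.

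\begin{thm}[Gan--Savin, Takanashi]\label{LLC0}
Over a $p$-adic field $F$ there is a map $\LL$ with properties (2)--(5) of Theorem \ref{ThmB}. Moreover:
\begin{enumerate}
\item If $\tau$ is not supercuspidal, $\LL(\tau)^{\ssim}$ is the parameter of its supercuspidal support. If $\phi$ is not discrete, its packet consists of constituents of the representation induced from an irrep, with parameter $\phi$, of a proper Levi subgroup.
\item If $\tau \boxtimes \pi$ is an irreducible quotient of $\Pi_n$, then $\std \circ \LL(\tau) \cong R(\pi)$.
\item Let $\phi$ be discrete and $a \in A_\phi$. The virtual character $\sum_\eta \Tr \eta(a) \, \chi_{\tau_\eta}$ is stable if $a = 1$. Otherwise it is a transfer from a proper elliptic endoscopic group.
\end{enumerate}
\end{thm}

The map $\LL$ and parts (1) and (2) come from the Main Theorem and \S 3 of \cite{GSb}, with the list of non-supercuspidal irreps in \cite[\S 3.5]{GSa}. Part (3), the size of the packets for $p=3$, and formula \eqref{HII} come from \cite{Tak2} and \cite{Tak1}.

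We also use two comparisons of $\gamma$-factors. Let $\sigma$ be a generic supercuspidal irrep of $PGSp_6$, and let $\rho$ be a supercuspidal irrep of $GL_r$ with parameter $\xi$. Then
\begin{equation}\label{Gamma}
\gamma(s, \sigma \times \rho, \psi) =
\begin{cases}
\gamma(s, R(\sigma) \otimes \xi, \psi) & \text{over } F, \\
\gamma(s, (r_7 \circ \FS(\sigma)) \otimes \xi, \psi) & \text{over } k.
\end{cases}
\end{equation}
The first line holds for the lift of \cite{CKPSS}, which agrees with Arthur's by globalization and strong multiplicity one. The second is \cite[\S 7]{GL}, applied to the factors of \cite{Lom} with the globalization of \cite{GLo}.

\subsection{The formal degree bounds the level}

\begin{prop}\label{Degree}
Let $\tau$ be a square-integrable irrep of $G_2(F)$. Then $d(\tau)$ is an integer, and $\tau$ has level at most $2d(\tau)$.
\end{prop}
\begin{proof}
We start from the Euler--Poincar\'e formula for the formal degree \cite{Vig}, \cite[III.4]{SS}:
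$$d(\tau) = \sum_{\mathfrak f} (-1)^{\dim \mathfrak f} \, \frac{\dim \tau^{U_{\mathfrak f}}}{\vol(P_{\mathfrak f})}.$$
Here $\mathfrak f$ runs over the faces of the standard alcove, $P_{\mathfrak f}$ is the parahoric subgroup, and $U_{\mathfrak f}$ is a sufficiently small open normal subgroup in the Schneider--Stuhler filtration of $P_{\mathfrak f}$. The formula is the Plancherel formula, applied to the Euler--Poincar\'e pseudo-coefficient of $\tau$.

Let $I$ be the Iwahori subgroup. The index $[P_{\mathfrak f} : I]$ is one of
$$1, \quad 1+q, \quad (1+q)^2, \quad (1+q)(1+q+q^2), \quad (1+q)^2(1+q^2+q^4).$$
Each divides the last, which is $[K_0 : I]$. So every $\vol(P_{\mathfrak f})^{-1}$ is an integer.

Every $P_{\mathfrak f}$ contains the pro-$p$ group $K_1$, whose irreps have $p$-power dimension. Let $\kappa$ be an irrep of $K_1$ occurring in $\tau$, of least dimension $p^a$. Then $p^a$ divides each $\dim \tau^{U_{\mathfrak f}}$. So $d(\tau)$ is a positive multiple of $p^a$.

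The irrep $\kappa$ is induced from a character of an open subgroup of index $p^a$. That subgroup is reached from $K_1$ by $a$ steps, each normal of index $p$. Hence $\kappa$ is trivial on the $(a+1)$-st closed derived subgroup of $K_1$.

The Lie algebra $\mathfrak g_2(\FF_q)$ is perfect for every $p$, because each root is primitive in the character lattice and the coroots span the cocharacter lattice. The commutator map from $K_i/K_{i+1} \times K_j/K_{j+1}$ to $K_{i+j}/K_{i+j+1}$ is the Lie bracket. So the closure of $[K_i, K_i]$ contains $K_{2i}$. Thus $\kappa$ is trivial on $K_{2^{a+1}}$, and $2^{a+1} \leq 2p^a \leq 2d(\tau)$.
\end{proof}

\subsection{Parameters of generic supercuspidal irreps}

Let $T$ be the element of the spherical Hecke algebra of $G_2 \times H_n$ with Satake transform $\Tr \std - \Tr r_n$.

\begin{lem}\label{Hecke}
Over every nonarchimedean local field, $T$ acts by zero on $\Pi_n$.
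\end{lem}
\begin{proof}
Over a $p$-adic field this is the matching of Hecke operators of Savin and Woodbury \cite{SWo}. It also follows, for all $p$, from Theorem \ref{LLC0}(2). Indeed, decompose the unitary representation $\Pi_n$ as a direct integral under $G_2 \times H_n$. Since $\Pi_n$ has countable dimension, almost every irrep which occurs is a quotient of $\Pi_n$, and is therefore killed by $T$.

Over $k$, we get $(Tv)_e = T_e v_e = 0$ for each $v \in \Pi_n$ and large $e$. So $Tv = 0$.
\end{proof}

\begin{prop}\label{Global}
Over $k$, let $\tau \boxtimes \pi$ be a supercuspidal irrep of $G_2 \times H_n$ occurring in $\Pi_n$. Then $\std \circ \FS(\tau) \cong r_n \circ \FS(\pi)$.
\end{prop}
\begin{proof}
Let $\mathcal K = \FF_q(t)$, with adele ring $\adeles$, and let $x_0$ be the place with completion $k$. The subregular nilpotent class of $E_n$ is distinguished. By \cite{KO}, it gives an everywhere unramified, square-integrable Hecke eigenfunction on $E_n(\mathcal K) \backslash E_n(\adeles)$, whose Satake parameters are those of the $\Pi_{n,x}$. By unitarity this function generates an irreducible representation. So $\bigotimes_x \Pi_{n,x}$ is realized in automorphic forms.

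Let $X \subset \Pi_{n,x_0}$ be a copy of $\tau \boxtimes \pi$, and put $Y = X \otimes \bigotimes_{x \neq x_0} \Pi_{n,x}$. This space is stable under $E_n(\adeles^{x_0})$. By weak approximation, $E_n(\mathcal K)E_n(\adeles^{x_0})$ is dense in $E_n(\adeles)$. So some form in $Y$ is nonzero at the identity. Hence the restriction of $Y$ to $(G_2 \times H_n)(\adeles)$ is nonzero. It consists of cusp forms, because $X$ is supercuspidal.

The space of cusp forms is semisimple. So $Y$ has an irreducible cuspidal quotient $\bigotimes_x (\tau_x \boxtimes \pi_x)$, with component $\tau \boxtimes \pi$ at $x_0$. By Lemma \ref{Hecke}, at almost every $x$ the Satake parameter of $\tau_x$ in $\std$ and that of $\pi_x$ in $r_n$ have the same trace.

Let $\varrho$ and $\varrho'$ be the global parameters attached by V.~Lafforgue \cite{Laf} to $\bigotimes \tau_x$ and $\bigotimes \pi_x$. By Chebotarev's theorem, $\std \circ \varrho \cong r_n \circ \varrho'$. Restrict to $W_k$, semisimplify, and apply the local-global compatibility of \cite{GL}.
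\end{proof}

\begin{prop}\label{Generic}
Let $\tau$ be an irrep of $G_2(k)$ which is generic or not supercuspidal. Then $\LL(\tau_e)^{\ssim} = \FS(\tau)_e$ for large $e$.
\end{prop}
\begin{proof}
Suppose that $\tau$ is not supercuspidal. Both sides are determined by supercuspidal supports, which lie on $GL_2$ or on a torus. The claim follows from Theorem \ref{LLC0}(1) and Lemma \ref{Props}.

Now let $\tau$ be generic and supercuspidal. Put $R = \std \circ \FS(\tau)$ and $R^{(e)} = \std \circ \LL(\tau_e)^{\ssim}$. It suffices to show that $R^{(e)} \cong R_e$. If $\Delta(\tau) = \{\rho, \tilde\rho\}$, this follows from Proposition \ref{Global}, Corollary \ref{Inj}, Theorem \ref{LLC0}(2) and Lemma \ref{Props}(4).

Suppose that $\Delta(\tau) = \sigma$. Let $\xi$ be an irreducible representation of $W_k$, and let $\rho$ be the corresponding supercuspidal irrep. The same results and \eqref{Gamma} give, for large $e$,
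$$\gamma(s, R \otimes \xi, \psi) = \gamma(s, \sigma \times \rho, \psi) = \gamma(s, \sigma_e \times \rho_e, \psi_e) = \gamma(s, R^{(e)} \otimes \xi_e, \psi_e).$$
Let $\mu(s)$ be the multiplicity of $\tilde\xi |\cdot|^{-s}$ in $R$. The left side vanishes at $s$ to order $\mu(s) - \mu(s-1)$. These differences determine $\mu$, since $\mu(s) = 0$ when the real part of $s$ is very negative. The same reasoning applies to the right side. So $\tilde\xi$ has the same multiplicity in $R$ as $\tilde\xi_e$ has in $R^{(e)}$. Let $\tilde\xi$ run over the finitely many constituents of $R$. Then $R^{(e)}$ contains $R_e$ for large $e$, and both have dimension $7$.
\end{proof}

\subsection{Congruences}

We quote two theorems on $\FS$.

Hansen \cite[Theorem 1.1]{Han} proves that, over a $p$-adic field, the elements of the Bernstein center given by excursion operators carry stable distributions to stable distributions.

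Li-Huerta \cite[Theorem A]{LH2} proves the following. Given $\ell \neq p$ and $m$, for large $e$ the map $\FS$ commutes with transfer on all irreps over $\overline{\FF}_\ell$ of level at most $m$. For a split group, his identification of Hecke algebras matches $K_m g K_m$ with $K_m g_e K_m$ when $g_e \rightarrow g$, so it is the one used here. The reduction modulo $\ell$ below follows the proof of his Theorem B.

\begin{lem}\label{Stable}
Over a $p$-adic field, $\FS$ is constant on each discrete packet of $G_2$.
\end{lem}
\begin{proof}
The characters $\chi_{\tau_\eta}$ are orthonormal for the elliptic inner product. Transfers from proper elliptic endoscopic groups are orthogonal to stable characters \cite{Art96}. By Theorem \ref{LLC0}(3) and the orthogonality relations for $A_\phi$, every stable combination of the $\chi_{\tau_\eta}$ is therefore a multiple of $\sum \dim(\eta) \chi_{\tau_\eta}$. By Hansen's theorem, each excursion operator carries this sum to a multiple of itself. So it acts by the same scalar on all the $\tau_\eta$.
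\end{proof}

\begin{prop}\label{Cong}
Let $\tau$ and $\tau'$ be square-integrable irreps of $G_2(k)$. Suppose that $\tau_e$ and $\tau_e'$ lie in the same packet for infinitely many $e$. Then $\FS(\tau) = \FS(\tau')$.
\end{prop}
\begin{proof}
Fix $\ell \neq p$ and $\iota \colon \overline{\QQ}_\ell \cong \CC$. Let $\pi$ be $\tau$ or $\tau'$. We claim that, for large $e$, the parameters $\FS(\pi)_e$ and $\FS(\pi_e)$ are $\ell$-integral and have the same semisimplified reduction.

If $\pi$ is not supercuspidal, both equal $\LL(\pi_e)^{\ssim}$, by compatibility with parabolic induction. This is integral because a discrete parameter has finite image on the Weil group.

If $\pi$ is supercuspidal, it is $\ell$-integral, since $G_2$ is semisimple. Choose $m \geq 1$ with $\pi^{K_m} \neq 0$. Choose a lattice in $\pi^{K_m}$ stable under the integral Hecke algebra, and a simple subquotient of its reduction. Kazhdan's isomorphism matches double cosets, so it preserves the integral Hecke algebras. The subquotient thus defines irreps over $\overline{\FF}_\ell$ of $G_2(k)$ and $G_2(k_e)$ which are transfers of each other. Excursion operators are defined integrally \cite[Chapter IX]{FS}. So the parameters of these two irreps are the reductions of $\FS(\pi)$ and $\FS(\pi_e)$, and the claim follows from Li-Huerta's theorem.

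By Lemma \ref{Stable}, $\FS(\tau_e) = \FS(\tau'_e)$ for infinitely many $e$. With the claim, this shows that $\FS(\tau)$ and $\FS(\tau')$ have the same semisimplified reduction. For $w \in W_k$, put
$$\delta = \Tr \std \bigl(\FS(\tau)(w)\bigr) - \Tr \std \bigl(\FS(\tau')(w)\bigr) \in \CC.$$
This number does not depend on $\ell$ or $\iota$, and we have shown that $|\iota^{-1}\delta|_\ell < 1$ for all $\ell \neq p$ and all $\iota$. A transcendental number is a unit for a suitable $\iota$, and a nonzero algebraic number is a unit for almost all $\ell$. So $\delta = 0$. Thus $\std \circ \FS(\tau) \cong \std \circ \FS(\tau')$, and the proposition follows.
\end{proof}

\begin{cor}\label{All}
For every irrep $\tau$ of $G_2(k)$, we have $\LL(\tau_e)^{\ssim} = \FS(\tau)_e$ for large $e$.
\end{cor}
\begin{proof}
By Proposition \ref{Generic} we may assume that $\tau$ is supercuspidal. Suppose that equality fails for all $e$ in an infinite set $\mathcal E$. By \eqref{HII}, the generic member of the packet of $\tau_e$ has formal degree at most $d(\tau_e) = d(\tau)$. By Proposition \ref{Degree}, its level is at most $2d(\tau)$.

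By Lemma \ref{Props}, there is a generic square-integrable irrep $\tau'$ of $G_2(k)$ such that this member is $\tau_e'$ for infinitely many $e \in \mathcal E$. For large such $e$, Propositions \ref{Generic} and \ref{Cong} give
$$\LL(\tau_e)^{\ssim} = \LL(\tau_e')^{\ssim} = \FS(\tau')_e = \FS(\tau)_e.$$
This is a contradiction.
\end{proof}

\subsection{The packets}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Uniqueness holds because a tempered parameter is determined by its semisimplification.

Let $\tau$ be tempered. For large $e$, the parameter $\LL(\tau_e)$ is tempered. By Corollary \ref{All}, it agrees with $\FS(\tau)_e$ on inertia. So it is the transfer of a tempered parameter over $k$ with semisimplification $\FS(\tau)$. That parameter is unique, hence independent of $e$, and we call it $\LL(\tau)$. For nontempered $\tau$, define $\LL(\tau)$ by (2). Then (1) and (2) hold. By Lemma \ref{Props}, every irrep $\tau$ satisfies
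\begin{equation}\label{Commute}
\LL(\tau_e) = \LL(\tau)_e \quad \text{for large } e.
\end{equation}
Properties (3) and (5) follow from \eqref{Commute}, Lemma \ref{Props} and Theorem \ref{LLC0}.

To prove (4), fix $\phi \in \Phi(G_2)$. We claim that there is a finite set $X \subset \Irr(G_2(k))$ such that, for large $e$, every member of the packet of $\phi_e$ is the transfer of an element of $X$.

If $\phi$ is discrete, the right side of \eqref{HII} is the same for $\phi$ and $\phi_e$. So the formal degrees in the packet of $\phi_e$ are bounded by an integer $D$ independent of $e$. By Proposition \ref{Degree} and Lemma \ref{Props}(3), we can take $X$ to be the set of square-integrable irreps of level at most $2D$. If $\phi$ is not discrete, Theorem \ref{LLC0}(1) and Lemma \ref{Props} let us take $X$ to be the set of constituents of one induced representation.

By \eqref{Commute}, $\LL^{-1}(\phi) \subset X$. Take $e$ so large that \eqref{Commute} holds on all of $X$, and that transfer is injective on $X$ and on $\LL(X) \cup \{\phi\}$. Then transfer is a bijection
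$$\LL^{-1}(\phi) \longrightarrow \LL^{-1}(\phi_e).$$
For large $e$ it preserves genericity and formal degrees, and $A_{\phi_e} = A_\phi$. So (4) follows from the same statement over $k_e$.
\end{proof}

\end{document}
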